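\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Thick sets and Ricci curvature]{On thick sets and the heat equation
under a lower bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

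\begin{abstract}
On complete manifolds with bounded sectional curvature, thick sets satisfy
the Lebeau--Robbiano spectral inequality and control the heat equation.
We show that a lower bound on the Ricci curvature cannot replace this
hypothesis. The spectral inequality fails in every dimension $n\geq3$,
even for sets containing a ball of fixed radius near every point.
Null-controllability from such sets fails in small time for $n=10$,
and in all times for $n\geq11$.
The proof diagonalizes the circle factor of a warped product.
On surfaces, by contrast, a lower curvature bound is enough: these sets
satisfy the spectral inequality, and every measurable thick set controls
the heat equation in any time.
The proof rests on Carleman estimates in which both the curvature and the
cut locus appear with a favorable sign.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{The problem.}

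Let $M$ be a complete connected smooth Riemannian manifold of dimension
$n\geq2$, without boundary, and let $\Delta\leq0$ be its Laplacian.
We write $\norm{\cdot}$ for the norm of $L^2(M)$ and $\norm{\cdot}_\omega$
for that of $L^2(\omega)$, where $\omega\subset M$ is measurable.

The equation $\partial_t\phi-\Delta\phi=\mathbf{1}_\omega u$ is
\emph{null-controllable} in time $T$ when every initial state in $L^2(M)$
is driven to $\phi(T)=0$ by some square integrable $u$. By duality, this
amounts to the finiteness of the \emph{cost} $C_{T,\omega}$, the least
constant such that
\begin{equation}\label{eq:obs}
\forall f\in L^2(M),\quad
\norm{e^{T\Delta}f}^2\leq C_{T,\omega}^2
\int_0^T\norm{e^{t\Delta}f}_\omega^2\,dt .
\end{equation}
Let $E_\Lambda$ be the spectral subspace of $-\Delta$ for the interval
$[0,\Lambda^2]$. Let $S_{\Lambda,\omega}\leq+\infty$ be the least constant
such that $\norm{f}\leq S_{\Lambda,\omega}\norm{f}_\omega$ on $E_\Lambda$.
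The \emph{spectral inequality}, which originates in \cite{LR95}, reads
\begin{equation}\label{eq:LR}
\forall\Lambda\geq1,\quad S_{\Lambda,\omega}\leq e^{C\Lambda}.
\end{equation}
It implies $C_{T,\omega}\leq e^{C'/T}$ for $T\leq1$ (cf.~\cite{Mil10}).

\begin{definition}
The set $\omega$ is $(R,\vartheta)$-\emph{thick} if
$\vol(\omega\cap B(x,R))\geq\vartheta\vol B(x,R)$ for all $x\in M$.
It is $(R,\rho)$-\emph{dense} if every point of $M$ lies within distance
$R$ of the center of a ball of radius $\rho$ contained in $\omega$.
All parameters are positive.
\end{definition}

When the Ricci curvature is bounded below, $(R,\rho)$-dense sets are thick,
by the Bishop--Gromov inequality.

In $\R^n$, thickness is equivalent to null-controllability
\cite{EV18,WWZZ19}. Deleporte and Rouveyrol \cite{DR24} proved that it
remains necessary on every complete manifold with Ricci curvature bounded
below. Under this assumption the converse has remained open. Miller's
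sufficient condition in \cite{Mil05b} presupposes an interpolation
inequality, and the bound of Rose and Tautenhahn \cite{RT24} on
$S_{\Lambda,\omega}$ for $(R,\rho)$-dense sets is limited to small
$\Lambda$. The best result known to us is due to Deleporte, Lagac\'e and
Rouveyrol \cite{DLR26}: thick sets satisfy (\ref{eq:LR}), uniformly in the
metric, if the \emph{sectional} curvature is bounded \emph{above and
below}. They point out the gap between this hypothesis and that of
\cite{Mil05b,RT24}.

We ask whether a lower bound on the Ricci curvature suffices. The answer
is negative, both for (\ref{eq:LR}) and for null-controllability.
For (\ref{eq:LR}) on $(R,\rho)$-dense sets we decide the question in each
dimension: \emph{a lower Ricci bound suffices if and only if $n=2$}.

\subsection{Elementary examples.}

For comparison, recall the lemma on tensor products in \cite{Mil05a}. It shows that
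the cost of controlling a Riemannian product $N\times\tilde N$ from
$\omega\times\tilde N$ is at most the cost of controlling $N$ from
$\omega$, whatever $\tilde N$ is. Indeed, the spectral theorem turns the
Laplacian of $\tilde N$ into a damping which is the same at all points of
$N$.

In a warped product the same reduction gives a damping which varies over
$N$. For instance, on the half-cylinder with metric
$ds^2+s^{-2\gamma}d\theta^2$, the mode $e^{im\theta}$ is damped at the rate
$m^2s^{2\gamma}$. Its ground state has frequency
$\Lambda\approx m^{1/(1+\gamma)}$, and its size away from $s=0$ is
$e^{-cm}$. This is the mechanism by which the Grushin equation loses its
null-controllability when $\gamma>1$ \cite{BCG14}. It turns out to be
compatible with positive Ricci curvature. Set
\[
\sigma_3(\Lambda)=\Lambda\sqrt{\log\Lambda},\qquad
\sigma_4(\Lambda)=\Lambda^{4/3},\qquad
\sigma_n(\Lambda)=\Lambda^{(1+\sqrt{n-1})/2}\quad(n\geq5).
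\]

\begin{theorem}\label{th:sphere}
Let $n\geq3$. There are a circle $\Gamma\subset\mathbb{S}^n$, smooth
metrics $g_\delta$ on $\mathbb{S}^n$ with $\Ric\geq1$, for
$0<\delta\leq1/4$, and normalized eigenfunctions $\phi_\delta$ of
$-\Delta_{g_\delta}$ with eigenvalues $\lambda_\delta\leq C\delta^{-2}$,
with the following property. For each $\eta\in\left]0,1/4\right]$, the set
$\omega_\eta=\{d_{g_\delta}(\cdot,\Gamma)>\eta\}$ is $(2\eta,\eta)$-dense,
its complement has relative volume at most $C\eta$, and for small $\delta$
\[
\norm{\phi_\delta}_{\omega_\eta}\leq
\exp\bigl(-c_\eta\,\sigma_n(1/\delta)\bigr).
\]
Here $C$ depends only on $n$, and $c_\eta>0$ only on $n$ and $\eta$.
\end{theorem}

In particular, for $n\geq3$, the constant in the doubling estimate
$e^{C\sqrt\lambda}$ of Donnelly and Fefferman \cite{DF88} cannot be bounded
in terms of the diameter and a lower Ricci bound.

\subsection{Main results.}

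Infinitely many of these examples fit in one manifold of the same
dimension.

\begin{theorem}\label{th:neg}
Let $n\geq3$. There are a complete connected $n$-manifold $M$ with Ricci
curvature bounded below and a union of disjoint circles $\Gamma\subset M$
such that, for each $\eta\in\left]0,1/4\right]$, the open set
$\omega=\{d(\cdot,\Gamma)>\eta\}$ is $(2\eta,\eta)$-dense, hence thick,
and:

i) $\limsup_{\Lambda\to\infty}
\sigma_n(\Lambda)^{-1}\log S_{\Lambda,\omega}>0$, so that (\ref{eq:LR})
fails;

ii) if $n=10$, then $C_{T,\omega}=+\infty$ for all small $T$;

iii) if $n\geq11$, then $C_{T,\omega}=+\infty$ for all $T>0$.
\end{theorem}

The restriction $n\geq3$ is necessary.

\begin{theorem}\label{th:pos}
Let $M$ be a complete surface with Gauss curvature $K\geq-\kappa$.

i) If $\omega$ is $(R,\rho)$-dense, then (\ref{eq:LR}) holds with
$C=C(\kappa,R,\rho)$.

ii) If $\omega$ is measurable and $(R,\vartheta)$-thick, then
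$C_{T,\omega}\leq\exp(C/T^{11})$ for all $T\leq1$, with
$C=C(\kappa,R,\vartheta)$.
\end{theorem}

No upper bound on $K$ and no lower bound on the volume of balls is
assumed. Together with the necessary condition of \cite{DR24}, ii) shows
that on such a surface the heat equation is null-controllable from
$\omega$, in some time or in all times, if and only if $\omega$ is thick.

\begin{remark}
For $n\geq4$, our metrics are variants of those with which Pan and Wei
\cite{PW22}, Dai, Honda, Pan and Wei \cite{DHPW23} and Pan \cite{Pan23}
obtained Grushin spaces as Ricci limits. What we add is their application
to (\ref{eq:obs}) and (\ref{eq:LR}), the gluing, and a logarithmic profile
which reaches dimension three. Warped products were used in \cite{LL21}
to produce large control costs on compact surfaces, and in \cite{DZ23} to
disprove strong unique continuation on singular spaces with a lower Ricci
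bound.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether thickness
implies null-controllability when $3\leq n\leq9$. Nor do we prove the rate
(\ref{eq:LR}) on surfaces for sets which are only thick. No attempt was
made to optimize the exponent $11$.
\end{remark}

\section{Two lemmas on separation of variables.}

\subsection{Warped tensor products.}

For a metric $g_N+h^2d\theta^2$ on $N\times\mathbb{S}^1$, the space $L^2$
is the Hilbert tensor product of $L^2(N,h\,d\!\vol)$ and
$L^2(\mathbb{S}^1)$, and
\[
\Delta=A\otimes I+h^{-2}\otimes\partial_\theta^2,\qquad
A=h^{-1}\dv_N(h\nabla\,\cdot\,).
\]
Diagonalizing the second factor, as in \cite{Mil05a}, leaves the operators
$A-m^2h^{-2}$. Since we let $h$ vanish, we phrase this in terms of group
actions.

Let $\mathbb{S}^1$ act by isometries on a compact $M$, with generator
$\partial_\theta$, and let $h=\abs{\partial_\theta}$. The space
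$X_m=\{f\in L^2(M)\mid\partial_\theta f=imf\}$ reduces $\Delta$.
The following is an Agmon estimate.

\begin{lemma}\label{lem:agmon}
Let $m\geq1$ and $\phi\in X_m$ satisfy $-\Delta\phi=\lambda\phi$ and
$\norm{\phi}=1$. Assume that $h\leq h_0$ outside a non-empty invariant set
$U$, and that $\lambda\leq m^2/(2h_0^2)$. Then
\[
\int_M\sinh^2\Bigl(\frac{m\,d(\cdot,U)}{2h_0}\Bigr)\abs{\phi}^2\leq1 .
\]
\end{lemma}

\begin{proof}
Let $\alpha=m/(2h_0)$ and $\chi=\sinh(\alpha\,d(\cdot,U))$. Testing the
equation against $\chi^2\bar\phi$ gives
\[
\norm{\nabla(\chi\phi)}^2-\lambda\norm{\chi\phi}^2
=\norm{\phi\nabla\chi}^2\leq\alpha^2\bigl(1+\norm{\chi\phi}^2\bigr).
\]
The function $\chi\phi$ is in $X_m$ and vanishes on $U$, so
$\abs{\nabla(\chi\phi)}\geq2\alpha\abs{\chi\phi}$. Since
$\lambda\leq2\alpha^2$, the left hand side is at least
$2\alpha^2\norm{\chi\phi}^2$.
\end{proof}

\subsection{Testing the inequalities.}

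The next lemma needs no symmetry.

\begin{lemma}\label{lem:test}
Let $M$ be complete. Let $v\in C_0^\infty(M)$ vanish on $\omega$ and
satisfy $\norm{v}=1$ and $\norm{(\Delta+\lambda)v}\leq\eps$, where
$\lambda\geq0$ and $0<\eps\leq1/2$. Then
\[
S_{\Lambda,\omega}\geq\frac1{2\eps}\quad\text{if }\Lambda^2\geq\lambda+1,
\qquad
C_{T,\omega}\geq\frac{e^{-T\lambda}-T\eps}{T^{3/2}\eps}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the projection of $v$ on $E_\Lambda$. The spectral theorem gives
$\norm{f-v}\leq\eps$, hence $\norm{f}\geq1/2$ and
$\norm{f}_\omega\leq\eps$. Duhamel's formula gives
$\norm{e^{t\Delta}v-e^{-t\lambda}v}\leq t\eps$, hence
$\norm{e^{t\Delta}v}_\omega\leq t\eps$ and
$\norm{e^{T\Delta}v}\geq e^{-T\lambda}-T\eps$.
\end{proof}

\section{Geometric counterexamples.}

\subsection{Curvature estimates.}

Let $k=n-2$ and $0<\delta\leq1/4$. Define two exponents $a$, $\gamma$ and
a function $W$ of $x\in[0,1]$ by
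\[
\begin{array}{lll}
n=3: & a=\gamma=\frac12, & W=3-\frac12\log(\delta^2+x^2),\\[3pt]
n=4: & a=\gamma=\frac13, & W=(\delta^2+x^2)^{-1/2},\\[3pt]
n\geq5: & a=\frac12,\ \gamma=\frac12(\sqrt{n-1}-1), &
W=(\delta^2+x^2)^{-1/2}.
\end{array}
\]
For $s\in[0,\pi/2]$ and $x=\sin s$, set
\[
g_\delta=ds^2+f^2g_{\mathbb{S}^k}+h^2d\theta^2,\quad
f=\Bigl(\frac{W(x)}{W(0)}\Bigr)^{a}\sin s,\quad
h=\Bigl(\frac{W(x)}{W(1)}\Bigr)^{\gamma}\cos s .
\]
At $s=0$, $f$ is odd with slope $1$, and $h$ is even and positive.
At $s=\pi/2$, $h$ is odd with slope $-1$, and $f$ is even and positive.
Hence $g_\delta$ is a smooth metric on $\mathbb{S}^n$, and $s$ is the
distance to the circle $\Gamma=\{s=0\}$.

\begin{lemma}\label{lem:ric}
The metric $g_\delta$ satisfies $\Ric\geq1$.
\end{lemma}

\begin{proof}
The Ricci tensor is diagonal. Its eigenvalues along $\partial_s$,
$\partial_\theta$ and $\mathbb{S}^k$ are
\[
R_s=-k\frac{f''}f-\frac{h''}h,\quad
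R_\theta=-\frac{h''}h-k\frac{f'h'}{fh},\quad
R_{\mathbb S}=-\frac{f''}f-\frac{f'h'}{fh}+(k-1)\frac{1-f'^2}{f^2}.
\]
Let $Y=-x\partial_xW/W$, $D=x\partial_xY/Y$ and $p=1-aY$. Differentiation
gives
\begin{align*}
-f''/f&=p+aY(p+D)\cot^2s,\\
-h''/h&=1-3\gamma Y-\gamma Y(1+\gamma Y-D)\cot^2s,\\
-f'h'/(fh)&=p+\gamma Yp\cot^2s .
\end{align*}
Therefore
\begin{align*}
R_s&=1+kp-3\gamma Y
+Y\cot^2s\,\bigl[kap-\gamma(1+\gamma Y)+(ka+\gamma)D\bigr],\\
R_\theta&=1+kp-3\gamma Y+\gamma Y\cot^2s\,\bigl[kp-1-\gamma Y+D\bigr].
\end{align*}
Let $y=x^2/(\delta^2+x^2)$.

If $n\geq4$, then $Y=y\leq1$, $D=2(1-y)\geq0$ and $p\geq1-a$.
The exponents satisfy
\[
ka(1-a)=\gamma(1+\gamma),\qquad k(1-a)\geq\max(1+\gamma,3\gamma).
\]
(For $n\geq5$, use $k=4\gamma(1+\gamma)$ and $\gamma\geq1/2$.)
Thus both brackets are non-negative and $R_s,R_\theta\geq1$.

If $n=3$, then $Y=y/W\leq1/2$ and $D=2(1-y)+Y$. The brackets equal $D-Y/2$
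and $D-Y$, so they are non-negative. Moreover
$1+kp-3\gamma Y=2-2Y\geq1$.

In all cases $f'=p\,(W(x)/W(0))^a\cos s\in[0,1]$, so that
$R_{\mathbb S}\geq2p\geq1$.
\end{proof}

\subsection{Proof of th.\ref{th:sphere}.}

A point with $s\geq2\eta$ is the center of a ball of radius $\eta$
contained in $\omega_\eta$, so $\omega_\eta$ is $(2\eta,\eta)$-dense.
The volume density in the variable $s$ is proportional to
$x^kW^{ka+\gamma}\cos s$. Uniformly in $\delta$, this function is bounded
above on $[0,\pi/2]$ and bounded away from zero on $[1/2,1]$. This gives
the relative volume.

Let $m$ be the least integer not smaller than $W(0)^\gamma/\delta$. Then
$m\geq\sigma_n(1/\delta)$. Let $\lambda_\delta$ be the lowest eigenvalue of
$-\Delta$ on $X_m$ and let $\phi_\delta$ be a normalized eigenfunction for
it. For $\delta\leq s\leq2\delta$, the ratios $f/\delta$ and
$h/W(0)^\gamma$ lie between two positive constants. The Rayleigh quotient
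of $\chi(s/\delta)e^{im\theta}$, for a fixed non-zero
$\chi\in C_0^\infty(]1,2[)$, therefore gives
\[
\lambda_\delta\leq C\bigl(\delta^{-2}+m^2W(0)^{-2\gamma}\bigr)
\leq C'\delta^{-2}.
\]
Since $W(0)\to\infty$ as $\delta\to0$, we have $\lambda_\delta=o(m^2)$.
Outside $U=\{s\leq\eta/2\}$, we have $h\leq h_0$ with $h_0$ independent of
$\delta$. For small $\delta$, lem.\ref{lem:agmon} yields
$\norm{\phi_\delta}_{\omega_\eta}\leq1/\sinh(m\eta/(4h_0))$. \qed

\subsection{Proof of th.\ref{th:neg}.}

For $j\geq1$, choose $\delta_j$ such that $W(0)^a=e^{4j}$, and let $f_j$,
$h_j$ be the corresponding functions. Then $\delta_j\to0$. The functions
$\log f_j+4j$ and $\log h_j$ are bounded in $C^2([1/4,1])$ uniformly in
$j$.

Let $\Sigma$ be the plane, with coordinates $(x_1,x_2)$, minus the open
unit disks centered at the points $(4j,0)$. In the $j$-th collar, use polar
coordinates $(1+s,\theta)$ with $0\leq s<1$. Fix a smooth function
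$\chi(s)$ equal to $1$ for $s\leq1/2$ and to $0$ for $s\geq3/4$. Outside
the collars, let $g_\Sigma$ be Euclidean and let $\tilde f=e^{-x_1}$.
In the $j$-th collar, let
\[
g_\Sigma=ds^2+h_j^{2\chi}(1+s)^{2(1-\chi)}d\theta^2,\qquad
\tilde f=f_j^{\chi}\,e^{-(1-\chi)x_1}.
\]
Let $M$ be $\Sigma\times\mathbb{S}^k$ with the metric
$g_\Sigma+\tilde f^2g_{\mathbb{S}^k}$, where the sphere above each point of
$\partial\Sigma$ is collapsed to a point. Let $\Gamma$ be the image of
$\partial\Sigma$.

The part $\{s\leq1/2\}$ of the $j$-th collar is isometric to the same part
of $(\mathbb{S}^n,g_{\delta_j})$. So $M$ is smooth, and $\Ric\geq1$ on
these parts. On the rest of $\Sigma$, the metric $g_\Sigma$ is uniformly
equivalent to the Euclidean one, its curvature $K_\Sigma$ is bounded, and
so are the gradient and Hessian of $\log\tilde f$. Hence $M$ is complete.
Its Ricci tensor splits into the horizontal part
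$K_\Sigma g_\Sigma-k\nabla^2\tilde f/\tilde f$ and a vertical part with
eigenvalue
$(k-1)(1-\abs{\nabla\tilde f}^2)/\tilde f^2-\Delta_\Sigma\tilde f/\tilde f$.
Both are bounded below. As before, $\omega$ is $(2\eta,\eta)$-dense.

Fix a smooth $\chi_1(s)$ equal to $1$ for $s\leq\eta/2$ and to $0$ for
$s\geq\eta$. Regard $v_j=\chi_1\phi_{\delta_j}$ as a function on $M$
supported in the $j$-th collar. It vanishes on $\omega$, and
\[
(\Delta+\lambda_{\delta_j})v_j
=2\chi_1'\partial_s\phi_{\delta_j}+\phi_{\delta_j}\Delta\chi_1 ,
\]
where $\Delta\chi_1$ is bounded uniformly in $j$. By Caccioppoli's
inequality on the sphere, the norm of the right hand side is at most
$C_\eta\delta_j^{-1}\norm{\phi_{\delta_j}}_{\omega_{\eta/4}}$.
By th.\ref{th:sphere}, $\norm{v_j}\to1$, and for large $j$
lem.\ref{lem:test} applies to $v_j/\norm{v_j}$ with
\[
\lambda\leq C\delta_j^{-2},\qquad
\eps=\exp\bigl(-c\,\sigma_n(1/\delta_j)\bigr).
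\]
Taking $\Lambda=(C+1)^{1/2}/\delta_j$ proves i). Since
$\sigma_{10}(\Lambda)=\Lambda^2$, for $n=10$ the ratio $e^{-T\lambda}/\eps$
tends to infinity when $T<c/C$. This proves ii). For $n\geq11$ we have
$\sigma_n(\Lambda)/\Lambda^2\to\infty$, so this ratio tends to infinity for
every $T$. This proves iii). \qed

\section{Surfaces.}

This section proves th.\ref{th:pos}. Its notation is independent of the
previous one. After scaling, $M$ is a complete surface with $K\geq-1$.
Unless otherwise stated, the positive constants $c$, $C$ depend only on the
parameters of $\omega$.

Let $Z\subset M$ be a closed discrete set such that $r=d(\cdot,Z)$ is
bounded by a constant $R_1$. We use the following standard facts.

\smallskip
(a) By Hessian comparison, $\nabla^2r\leq\coth r$ in the barrier sense and
$\Delta r\leq\coth r$ in the sense of distributions on $M\setminus Z$.
By the smoothing of \cite{GW79}, near any compact subset of $\{r>r_0\}$,
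$r_0>0$, the function $r$ is a uniform limit of smooth functions $r_j$ with
$\abs{\nabla r_j}\leq2$ and $\nabla^2r_j\leq1+\coth r_0$. This uniform
semiconcavity forces $\nabla r_j\to\nabla r$ wherever $r$ is
differentiable.

(b) For $s\leq1$, each ball $B(x,s)$ supports a smooth
$\chi:M\to[0,1]$, equal to $1$ on $B(x,s/2)$, with
$s\abs{\nabla\chi}+s^2\abs{\Delta\chi}\leq C$ (cf.~th.6.33 in \cite{CC96}).

(c) Let $B_s$ be concentric balls of radius $s$. If $y\geq0$ and
$\Delta y\geq-Ay$ on $B_8$, then $\sup_{B_4}y$ is at most $C$ times the
mean of $y$ on $B_8$. If $y>0$ and $\Delta y\leq A(\abs{\nabla y}+y)$ on
$B_4$, then the mean of $y^p$ on $B_1$ is at most $C\inf_{B_1}y^p$. Here
$C$ and $p>0$ depend only on $A$. These are Moser's inequalities
(cf.~\cite{SC92}).

(d) The heat kernel satisfies the Davies--Gaffney bound
$\norm{\mathbf{1}_Ee^{t\Delta}\mathbf{1}_F}\leq e^{-d(E,F)^2/(4t)}$
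(cf.~\cite{Dav92}).

\subsection{Carleman estimates.}

For a complex $2$-tensor $P$, set
$\D(P)=\abs{\tr P}^2-P_{il}\overline{P_{li}}$, with summation in an
orthonormal frame. With $(\nabla w)_{il}=\nabla_iw_l$, Bochner's identity
for compactly supported Lipschitz vector fields gives
\begin{equation}\label{eq:bochner}
\int\D(\nabla w)=\int K\abs{w}^2\geq-\norm{w}^2 .
\end{equation}

Let $u$ be smooth and $\lambda\in\C$. Let $\Phi$ be a complex Lipschitz
function with $\nabla\Phi=z\nu$, where $\nu$ is a real vector field and
$z^2+\lambda=k^2$ with $k>0$. Set
\begin{gather*}
v=e^\Phi u,\qquad w=e^\Phi\nabla u,\qquad G=e^\Phi(\Delta+\lambda)u,\qquad
Q=(z-k)\nu,\\
a=w+vQ=\nabla v-kv\nu,\qquad q=a\cdot\nu+kv,\qquad
P=\nabla w+\nabla v\otimes Q .
\end{gather*}
Since $\nabla w=e^\Phi(\nabla^2u+z\nu\otimes\nabla u)$, none of these
quantities involves a derivative of $\nu$.

At a point where $\abs{\nu}=1$, take $\nu$ as the first vector of the
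frame. Then $q=\partial_\nu v$, $w_1=q-zv$, $a_1=q-kv$ and
$a_2=w_2=\nabla_2v$. With $G_0=G+2(z-k)q$, it follows that
\[
P_{11}+P_{22}=G_0+ka_1,\qquad P_{12}-P_{21}=ka_2 .
\]
In dimension two,
$\D(P)=2\re(P_{11}\overline{P_{22}}-P_{12}\overline{P_{21}})$. Eliminating
$P_{22}$ and $P_{21}$ gives
\[
\D(P)=2\re(P_{11}\overline{G_0})-2\abs{P_{11}}^2-2\abs{P_{12}}^2
+2k\re P(\nu,\bar a).
\]
Hence, where $\abs{\nu}=1$,
\begin{equation}\label{eq:point}
\D(P)\leq\abs{G_0}^2-\abs{P(\nu,\nu)}^2+2k\re P(\nu,\bar a).
\end{equation}

The case $\lambda=0$ is an intrinsic form of Carleman's estimate for
$\bar\partial$ with a subharmonic weight (cf.~\cite{DF90}).

\begin{lemma}\label{lem:C0}
Let $\psi_0=\int_r^\infty(\sinh t)^{-3/2}dt$. For $\tau\geq C(R_1)$ and
$u\in C_0^\infty(M\setminus Z)$,
\[
\tau^3\norm{e^{\tau\psi_0}u}^2\leq C(R_1)\norm{e^{\tau\psi_0}\Delta u}^2 .
\]
\end{lemma}

\begin{proof}
Take $\lambda=0$, $\Phi=\tau\psi_0$, $\nu=-\nabla r$ and
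$z=k=\abs{\nabla\Phi}\geq c\tau$. Then $a=w$ and $P=\nabla w$, so
(\ref{eq:point}) gives
$\D(\nabla w)\leq\abs{G}^2+\nabla\Phi\cdot\nabla\abs{w}^2$ almost
everywhere. By (a),
$\Delta\Phi\geq\frac\tau2\cosh r\,(\sinh r)^{-5/2}\geq c\tau$. Thus
(\ref{eq:bochner}) yields $(c\tau-1)\norm{w}^2\leq\norm{G}^2$.
Since $\Delta\Phi\geq0$, we also have
$\int\nabla\Phi\cdot\nabla\abs{v}^2\leq0$. As $\nabla v=w+kv\nu$, this
implies $\norm{kv}\leq\norm{w}$.
\end{proof}

Lem.\ref{lem:C0} absorbs a spectral parameter only when
$\abs{\lambda}\leq c\tau^{3/2}$. The rate (\ref{eq:LR}) requires the range
$\abs{\lambda}\leq c\tau^2$. The difficulty is that $\nabla^2r$ is a
measure, bounded on one side only.

\begin{lemma}\label{lem:C1}
Let $r_0>0$, $C_0=1+\coth r_0$, $L=16C_0$ and $\psi=e^{L(R_1-r)}/L$.
There are absolute constants $\eps>0$ and $C$ such that
\[
\tau^3\norm{e^{\tau\psi}u}^2\leq C\norm{e^{\tau\psi}(\Delta+\lambda)u}^2
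\]
for all $\tau\geq1/\eps$, all $\lambda\in\C$ with
$\abs{\lambda}\leq\eps\tau^2$, and all $u\in C_0^\infty(\{r>r_0\})$.
\end{lemma}

\begin{proof}
In this proof $C$ is absolute. Fix $u$, $\tau$, $\lambda$, and take $r_j$
as in (a) near the support of $u$. Let $\xi=R_1-r_j$ and $\nu=\nabla\xi$,
so that $\abs{\nu}\leq2$ and $\nabla^2\xi\geq-C_0$. Subtracting from $r_j$
a constant which tends to $0$, we may assume $\xi\geq0$. We write $o(1)$
for a function which is bounded uniformly in $j$ and tends to $0$ almost
everywhere, and also for its integral. Thus $\abs{\nu}^2=1+o(1)$. Both
sides of (\ref{eq:point}) will be continuous functions of $\xi$, $\nu$ and
the $2$-jet of $u$, so (\ref{eq:point}) holds up to $o(1)$.

Define functions of $\xi$ by
\[
p=\tau e^{L\xi},\quad z=p-i\frac{\im\lambda}{2p},\quad
k=\Bigl(p^2+\re\lambda-\frac{(\im\lambda)^2}{4p^2}\Bigr)^{1/2},\quad
\Phi'=z,\quad\re\Phi=\frac pL .
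\]
Then $z^2+\lambda=k^2$, and $\re\Phi\to\tau\psi$ as $j\to\infty$. Both $z$
and $k$ equal $p(1+O(\eps))$, and both $z'$ and $k'$ equal
$Lp(1+O(\eps))$. For small $\eps$ we therefore have $k\geq\tau/2$ and
$k'\geq8C_0k$. Set
\[
\mu=k(\Delta\xi+2C_0)+k',\qquad
J=\int\mu\,(\abs{a}^2+\abs{q}^2).
\]
The non-negative tensor $\nabla^2\xi+C_0$ is bounded by its trace. Hence
\begin{equation}\label{eq:mu}
\mu\geq k'\geq\tau,\quad k\abs{\nabla^2\xi}\leq C\mu,\quad
\abs{\nabla Q}\leq C\eps\mu,\quad\dv(k\nu)\geq\tfrac34\mu+o(1).
\end{equation}
Note also that $k\abs{v}+\abs{w}+\abs{\nabla v}\leq C(\abs{a}+\abs{q})$ and
$\nabla a=P+v\nabla Q$.

\emph{First step.} Since $Q$ is a complex multiple of a real vector,
$\D(\nabla v\otimes Q)=0$. We integrate the cross term by parts. The second
derivatives of $v$ cancel, and
\[
\int\D(P)-\int\D(\nabla w)
=2\re\int\overline{w_l}\,
\bigl(\nabla_lv\,\dv Q-\nabla_iv\,\nabla_lQ_i\bigr).
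\]
By (\ref{eq:bochner}), (\ref{eq:mu}) and $\tau\geq1/\eps$, we obtain
$\int\D(P)\geq-C\eps J$.

\emph{Second step.} The identity $\int\dv(k\abs{a}^2\nu)=0$ and
(\ref{eq:mu}) give
\[
\int2k\re P(\nu,\bar a)\leq-\tfrac34\int\mu\abs{a}^2+C\eps J+o(1).
\]
With (\ref{eq:point}) and the first step, this yields
\begin{equation}\label{eq:a}
\tfrac34\int\mu\abs{a}^2+\norm{P(\nu,\nu)}^2
\leq2\norm{G}^2+C\eps^2\norm{kq}^2+C\eps J+o(1).
\end{equation}

\emph{Third step.} Differentiating $q=a\cdot\nu+kv$ gives
\[
\partial_\nu q=P(\nu,\nu)+v\nabla Q(\nu,\nu)+\nabla^2\xi(\nu,a)
+k'v+kq+o(1).
\]
Moreover $kk'\re(\bar qv)=k'\re\bigl(\bar q\,(q-a\cdot\nu)\bigr)
\geq-2\mu\abs{a}\abs{q}$. The identity $\int\dv(k\abs{q}^2\nu)=0$ and
(\ref{eq:mu}) now give
\[
\tfrac34\int\mu\abs{q}^2+2\norm{kq}^2
\leq2\norm{kq}\,\norm{P(\nu,\nu)}+C\int\mu\abs{a}\abs{q}+C\eps J+o(1).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:q}
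\tfrac12\int\mu\abs{q}^2+\norm{kq}^2
\leq\norm{P(\nu,\nu)}^2+C\int\mu\abs{a}^2+C\eps J+o(1).
\end{equation}

Adding a large multiple of (\ref{eq:a}) to (\ref{eq:q}), we get
\[
J+\norm{kq}^2\leq C\norm{G}^2+C\eps\bigl(J+\norm{kq}^2\bigr)+o(1).
\]
For small $\eps$, this implies
$\tau^3\norm{v}^2\leq CJ\leq C'\norm{G}^2+o(1)$. Let $j\to\infty$.
\end{proof}

Both parts of th.\ref{th:pos} will first be obtained with complex times.
The next lemma returns to real times.

\begin{lemma}\label{lem:time}
Let $f\in E_\Lambda$ with $\norm{f}=1$, let $E\subset M$ be measurable, and
let $N\geq1$ and $t_N=N/\Lambda^2$. If
$\norm{e^{\zeta\Delta}f}_E\geq e^{-N}$ for some $\zeta\in\C$ with
$\abs{\zeta}\leq t_N$, then, with an absolute constant $C$,
\[
\forall\eta\in\left]0,1/2\right],\quad
\sup_{0\leq t\leq\eta t_N}\norm{e^{t\Delta}f}_E\geq\eta^{CN}.
\]
\end{lemma}

\begin{proof}
The function $\log\norm{e^{\zeta t_N\Delta}f}_E-2N$ is subharmonic and
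non-positive in the disk $\abs{\zeta}<2$. It is at least $-3N$ at some
point of the closed unit disk. At that point, the harmonic measure of the
slit $[0,\eta]$ in the larger disk is at least $c/\log(1/\eta)$. The claim
follows from the two-constants theorem.
\end{proof}

\subsection{Proof of th.\ref{th:pos} i).}

We may assume $\rho\leq1$. Among the centers of the balls of radius $\rho$
contained in $\omega$, let $Z$ be a maximal $2\rho$-separated set. Then
$r\leq R_1=R+2$. Let $\omega'=\{r<3\rho/4\}$.

By (b), there is a function $\chi$ with bounded gradient and Laplacian,
equal to $0$ for $r\leq\rho/4$ and to $1$ for $r\geq\rho/2$. Apply
lem.\ref{lem:C1}, with $r_0=\rho/8$, to $\chi u$ where
$u\in C_0^\infty(M)$. Estimate the commutator with Caccioppoli's inequality
\[
\norm{\nabla u}_{\{r<\rho/2\}}^2\leq C\tau^2\norm{u}_{\omega'}^2
+2\norm{u}_{\omega'}\norm{(\Delta+\lambda)u}.
\]
Since $0\leq\psi\leq C$, we obtain, for $\tau\geq1/\eps$ and
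$\abs{\lambda}\leq\eps\tau^2$,
\begin{equation}\label{eq:glob}
\tau^3\norm{e^{\tau\psi}u}^2\leq
C_1\norm{e^{\tau\psi}(\Delta+\lambda)u}^2
+e^{C_1\tau}\norm{u}_{\omega'}^2 .
\end{equation}
This extends to the domain of $\Delta$, of which $C_0^\infty(M)$ is a core.

The weight does not depend on $\lambda$. As in the lemma of \cite{Mil05a},
we may therefore integrate (\ref{eq:glob}) over an auxiliary measure space
on which $\lambda$ is a function. We take the complex time plane with a
Gaussian measure, a localization akin to that of \cite{Tat95}. Let
$\beta=b\tau^3$, with $b>0$ to be chosen, and let
$dm=\pi^{-1}\beta e^{-\beta\abs{\zeta}^2}d\re\zeta\,d\im\zeta$. Every
entire function $V$ of exponential type with values in a Hilbert space
satisfies
\begin{equation}\label{eq:fock}
\int\norm{(\partial_\zeta-\beta\bar\zeta)V}^2dm=\beta\int\norm{V}^2dm .
\end{equation}
Indeed, distinct monomials are orthogonal on both sides, and for
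$V=\zeta^j$ both sides equal $j!\,\beta^{1-j}$.

Let $\Lambda\geq1$, let $f\in E_\Lambda$ with $\norm{f}=1$, and let
$U(\zeta)=e^{\zeta\Delta}f$. Take $\tau=2\Lambda/\eps$, so that
$\eps\tau^2\geq4\Lambda^2$. Let
$\mathbb D=\{\beta\abs{\zeta}\leq\eps\tau^2\}$. Outside $\mathbb D$ we have
$\norm{U}^2\leq e^{2\abs{\zeta}\Lambda^2}\leq e^{\beta\abs{\zeta}^2/2}$.
Hence
\[
\int_{\C\setminus\mathbb D}\norm{e^{\tau\psi}U}^2dm
\leq2\exp\Bigl(2\tau\sup\psi-\frac{\eps^2\tau}{2b}\Bigr).
\]
Fix $b$ so small that this is at most $1/4$ for all $\tau\geq1$, and that
$C_1b\leq1/4$. By subharmonicity,
$I=\int\norm{e^{\tau\psi}U}^2dm\geq1$. Apply (\ref{eq:glob}) to $U(\zeta)$
with $\lambda=-\beta\bar\zeta$ and integrate over $\mathbb D$. Since
$\Delta U=\partial_\zeta U$, (\ref{eq:fock}) gives
\[
\tau^3\bigl(I-\tfrac14\bigr)\leq\tfrac14\tau^3I
+e^{C_1\tau}\sup_{\mathbb D}\norm{U}_{\omega'}^2 .
\]
The radius of $\mathbb D$ is $\eps/(b\tau)$. So lem.\ref{lem:time} applies
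with $E=\omega'$ and $N$ a fixed multiple of $\Lambda$. Since
$d(\omega',M\setminus\omega)\geq\rho/4$, it follows from (d) that
\[
\eta^{C\Lambda}\leq\sup_{0\leq t\leq\eta t_N}\norm{e^{t\Delta}f}_{\omega'}
\leq\norm{f}_\omega+e^{-c\Lambda/\eta}.
\]
For a small $\eta$ independent of $\Lambda$, the last term is at most half
the left hand side. This proves (\ref{eq:LR}). \qed

\subsection{Proof of th.\ref{th:pos} ii).}

Measurable sets are handled at the scale of the wavelength. We use a
vector-valued version of Dong's observation \cite{Don92} that the logarithm
of the energy density of an eigenfunction on a surface is almost
subharmonic.

\begin{lemma}\label{lem:micro}
Let $F:M\to\ell^2(\mathbb N;\R)$ be smooth and satisfy
$\Delta F=\mathcal BF$, where $\mathcal B$ is a fixed operator of norm at
most $2$. Let $H=\abs{F}^2+\abs{\nabla F}^2$, and let $E\subset B_1$
satisfy $\vol E\geq\vartheta'\vol B_1$. Then
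\[
\int_{B_1}H\leq C\Bigl(\int_E\abs{F}^2\Bigr)^\alpha
\Bigl(\int_{B_8}H\Bigr)^{1-\alpha},
\]
where $C$ and $\alpha\in\left]0,1\right[$ depend only on $\vartheta'$.
\end{lemma}

\begin{proof}
Bochner's formula gives $\Delta H\geq2\abs{\nabla^2F}^2-CH$. By
homogeneity, volume doubling and the first part of (c), it suffices to
prove the following: if $H\leq1$ on $B_4$ and
$\int_E\abs{F}^2\leq\eta^2\vol E$ with $0<\eta\leq1$, then
$H\leq C\eta^{2\alpha}$ on $B_1$.

We have
\[
\Delta(\abs{F}^2+\eta^2)^{1/2}\geq
\frac{\eta^2\abs{\nabla F}^2}{(\abs{F}^2+\eta^2)^{3/2}}-2\abs{F}.
\]
Testing this against a Lipschitz cutoff supported in $B_2$ shows that the
integral of $\abs{\nabla F}^2$ over $B_1\cap\{\abs{F}\leq2\eta\}$ is at
most $C\eta\vol B_1$. Using Chebyshev's inequality twice, we find
$E'\subset E$ with $\vol E'\geq\frac12\vol E$ on which $H\leq C\eta$.

A trace-free symmetric $2\times2$ matrix $X$ satisfies
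$\abs{Xe}=\abs{X}\abs{e}/\sqrt2$ for every vector $e$, where $\abs{X}$ is
the Hilbert--Schmidt norm. Since $\abs{\Delta F}\leq2\abs{F}$, this gives
$\abs{\nabla H}\leq\sqrt2\,\abs{\nabla^2F}H^{1/2}+CH$. Hence
$\ell=\log(H+\eta)$ satisfies
\[
\Delta\ell\geq\frac{2\abs{\nabla^2F}^2}{H+\eta}-\abs{\nabla\ell}^2-C
\geq(\abs{\nabla\ell}-C)_+^2-\abs{\nabla\ell}^2-C
\geq-2C\abs{\nabla\ell}-C .
\]
The second part of (c) therefore applies to $y=1+\log2-\ell$, which is at
least $1$ on $B_4$. As $y\geq\log(1/\eta)-C$ on $E'$, we get
$y\geq c\log(1/\eta)-C$ on $B_1$.
\end{proof}

Let $\omega$ be $(R,\vartheta)$-thick, let $\Lambda\geq1$ and
$s=1/\Lambda$. A maximal $s$-separated subset of a ball $B(x,R)$ gives a
covering of it by balls of radius $s$. By the Bishop--Gromov inequality,
the sum of their volumes is at most $C\vol B(x,R)$. Hence $\omega$ fills a
proportion at least $\vartheta'=\vartheta/C$ of one of them. Among the
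centers of all balls of radius $s$ with this property, let $Z$ be a maximal
$16$-separated set. Then $r\leq R_1=R+16$.

Let $f\in E_\Lambda$ be real with $\norm{f}=1$. Set
\[
F=\bigl((2\Lambda^2)^{-j}\Delta^jf\bigr)_{j\geq0},\qquad
H=\abs{F}^2+\Lambda^{-2}\abs{\nabla F}^2 .
\]
Then $\norm{F}\geq1$, $\int H\leq3$ and $\Delta F=\Lambda^2\mathcal BF$,
where $\mathcal B$ is twice the left shift. By elliptic regularity, $F$ is
smooth.

By (b), take $\chi$ equal to $0$ for $r\leq s/2$ and to $1$ for $r\geq s$.
On its support, $0\leq\psi_0\leq C\Lambda^{1/2}$. By density,
lem.\ref{lem:C0} applies to each component of $\chi F$. Summing gives
\[
\tau^3\norm{e^{\tau\psi_0}\chi F}^2\leq
C\Lambda^4\norm{e^{\tau\psi_0}\chi F}^2
+C\Lambda^4e^{C\tau\Lambda^{1/2}}\int_{\{r<s\}}H .
\]
Taking for $\tau$ a large multiple of $\Lambda^{4/3}$, we obtain
$\int_{\{r<s\}}H\geq\exp(-C\Lambda^{11/6})$. Now apply lem.\ref{lem:micro}
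around each point of $Z$, in the metric multiplied by $\Lambda^2$. The
balls of radius $8s$ are disjoint, so H\"older's inequality gives
$\int_{\{r<s\}}H\leq C\norm{F}_\omega^{2\alpha}$. Thus
\begin{equation}\label{eq:F}
\norm{F}_\omega\geq\exp(-C\Lambda^{11/6}).
\end{equation}

For an integer $N\geq1$, let $\varsigma$ be the maximum of
$\norm{e^{\zeta\Delta}f}_\omega$ for $\abs{\zeta}\leq t_N$. For $j\leq N$,
Cauchy's inequality gives
$\norm{\Delta^jf}_\omega\leq j!\,t_N^{-j}\varsigma\leq\Lambda^{2j}\varsigma$.
Hence $\norm{F}_\omega\leq2\varsigma+2^{-N}$. By (\ref{eq:F}),
$\varsigma\geq e^{-N}$ when $N$ is the integer part of a large fixed
multiple of $\Lambda^{11/6}$. Apply lem.\ref{lem:time} with $\eta=1/2$.
Since $\norm{e^{t\Delta}f}_\omega$ is $\Lambda^2$-Lipschitz in $t\geq0$,
there is a $C_2\geq1$ such that
\begin{equation}\label{eq:low}
\forall\Lambda\geq1,\ \forall f\in E_\Lambda,\quad
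\norm{f}^2\leq e^{C_2\Lambda^{11/6}}
\int_0^{C_2\Lambda^{-1/6}}\norm{e^{t\Delta}f}_\omega^2\,dt .
\end{equation}
(For complex $f$, add the inequalities for the real and imaginary parts.)

We conclude with the telescoping form of the Lebeau--Robbiano argument
given in \cite{Mil10}. Let $A=2^{11}C_2+1$, $T\leq1$, $\Lambda=(A/T)^6$ and
$b(T)=\frac12\exp(-C_2(A/T)^{11})$. Then $C_2\Lambda^{-1/6}\leq T/2$ and
$e^{-T\Lambda^2}\leq b(T/2)$. Let $f\in L^2(M)$, and apply (\ref{eq:low})
to the projection of $e^{T\Delta/2}f$ on $E_\Lambda$. For $t\geq T/2$, the
part of $e^{t\Delta}f$ orthogonal to $E_\Lambda$ has squared norm at most
$e^{-T\Lambda^2}\norm{f}^2$. Therefore
\[
b(T)\norm{e^{T\Delta}f}^2-b(T/2)\norm{f}^2
\leq\int_0^T\norm{e^{t\Delta}f}_\omega^2\,dt .
\]
Use this inequality on each interval $[2^{-j-1}T,2^{-j}T]$ and sum over
$j\geq0$. The left hand sides telescope to
$b(T/2)\norm{e^{T\Delta}f}^2$. Hence $C_{T,\omega}^2\leq1/b(T/2)$. \qed

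\end{document}
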